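\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{conj}{Conjecture}[section]
\theoremstyle{definition}
\newtheorem{de}{Definition}[section]
\newtheorem{rem}{Remark}[section]

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\gp}{\mathbb{P}}

\title{A counterexample to Gavrilov's conjecture on isochronous centres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We disprove Gavrilov's conjecture on the vanishing cycle of an isochronous centre of a plane polynomial Hamiltonian system, and we prove that its conclusion holds whenever the critical level is regular at infinity.
\end{abstract}

\maketitle

\section{Introduction}

Oscillations whose period does not depend on their amplitude have been studied since Huygens described the cycloidal pendulum in 1673. For plane vector fields they correspond to isochronous centres, and \cite{CS} surveys the extensive literature on them. The polynomial Hamiltonian case has a special place there, because the period is then an Abelian integral and can be examined on the complex level curves of the Hamiltonian $H$.

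In 1997, Gavrilov \cite{Gav} used this point of view to find a topological obstruction to isochronicity. Suppose that $H$ has only simple critical points, that all its levels are regular at infinity, and that an isochronous Morse point is the only critical point on its level. He proved that the cycle vanishing at that point is homologous to zero on the compact Riemann surfaces of the nearby levels. He also asked how general this phenomenon is, and related the question to the plane Jacobian conjecture. An example in \cite{Gav} shows that the conclusion can fail if the level contains further critical points. The remaining assertion, that it holds for every polynomial when the level has a single critical point, is what we call Gavrilov's conjecture. It was studied later in \cite{DLY,Dong}.

We show that the conjecture is false, even for real centres. We also prove that any counterexample must have a particular configuration of valuations at infinity over its critical level. In particular, Gavrilov's theorem remains true with no hypothesis on the other levels or on the other critical points. Our examples are isochronous because of a cancellation produced by an involution. That device is classical for potential systems, and Cima, Ma\~nosas and Villadelprat \cite{CMV} applied it to Hamiltonians which are quadratic in one variable. Here we arrange it so that a second node of the critical level lies at infinity.

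Section \ref{s2} contains the definitions, a criterion for isochronicity and the statement of the conjecture. In Section \ref{s3} we attach valuations at infinity to a critical level and prove the positive result, Theorem \ref{necessary}. The main result is Theorem \ref{main}, in Section \ref{s4}. It gives a real counterexample of degree $12$ with levels of genus one, and complex counterexamples of every odd genus. Its proof is independent of Section \ref{s3}.

\section{Isochronous Morse points and vanishing cycles}\label{s2}

Let $H\in\C[x,y]$ have a non-degenerate (Morse) critical point $p$, with $H(p)=0$, and set $L_h:=H^{-1}(h)$. For all but finitely many $h$, the curve $L_h$ is smooth, and we write $C_h$ for its smooth compactification. The \emph{time form} of the system
\begin{equation}\label{system}
\dot x=H_y,\qquad \dot y=-H_x
\end{equation}
is the form $\omega=dx/H_y$ on $L_h$. It is characterized by $\omega\wedge dH=dx\wedge dy$.

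Choose holomorphic coordinates $(u,v)$ centred at $p$ such that $H=uv$. For small $h\neq0$, the \emph{vanishing cycle} $\gamma(h)\subset L_h$ is the circle
\[
u=h^{1/2}e^{i\theta},\qquad v=h^{1/2}e^{-i\theta},\qquad 0\le\theta\le2\pi .
\]
Up to sign, its homology class does not depend on the coordinates.

\begin{de}
The point $p$ is \emph{isochronous} if the function $T(h):=\int_{\gamma(h)}\omega$ is constant. Its vanishing cycle is \emph{trivial} if the class of $\gamma(h)$ in $H_1(C_h,\Q)$ is zero for small $h\ne0$.
\end{de}

When $H$ is real and $p$ is a real local minimum, the cycles $\gamma(h)$ with $h>0$ are represented by the periodic orbits of \eqref{system} around $p$, and $|T(h)|$ is their period. We then recover the usual notion of isochronous centre.

The following elementary criterion will be enough for our purposes.

\begin{prop}\label{criterion}
Write $dx\wedge dy=\rho(u,v)\,du\wedge dv$, with $\rho=\sum\rho_{jk}u^jv^k$. Then
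\[
T(h)=2\pi i\sum_{k\ge0}\rho_{kk}h^k .
\]
In particular, $T(0)\neq0$. If the function $\rho-\rho_{00}$ is odd under $(u,v)\mapsto(-u,-v)$, then $p$ is isochronous.
\end{prop}

\begin{proof}
We have $\omega=\rho\,du/u$. The integral of $u^jv^k\,du/u$ along $\gamma(h)$ is $2\pi i h^k$ if $j=k$, and is zero otherwise. Finally, $\rho_{00}\ne0$ because $\rho$ is the Jacobian of a change of coordinates, and an odd series contains no monomial $u^kv^k$.
\end{proof}

\begin{de}
The level $L_c$ is \emph{regular at infinity} if there are a disc $\Delta$ centred at $c$ and a compact set $K\subset\C^2$ such that $H:H^{-1}(\Delta)\setminus K\to\Delta$ is a trivial smooth fibration. The polynomial $H$ is \emph{good} if all its levels are regular at infinity.
\end{de}

We can now state the known result and the conjecture.

\begin{theo}[Gavrilov \cite{Gav}]\label{gavrilov}
Let $H$ be a good polynomial with only simple isolated critical points. If an isochronous Morse point $p$ is the only critical point of $H$ on $L_0$, then its vanishing cycle is trivial.
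\end{theo}

\begin{conj}\label{conjecture}
For every $H\in\C[x,y]$, if an isochronous Morse point $p$ is the only critical point of $H$ on $L_0$, then its vanishing cycle is trivial.
\end{conj}

\section{Valuations at infinity over a critical level}\label{s3}

In this section, the Morse point $p$ is the only critical point of $H$ on $L_0$.

\subsection{Generalities on the compactified level}

By blowing up points over the line at infinity of $\gp^2$, we obtain a smooth projective surface $S\supset\C^2$ with two properties: $H$ extends to a morphism $S\to\gp^1$, and the union of $S\setminus\C^2$ with the fibre $F$ over $0$ has normal crossings. The \emph{dual graph} of $F$ has a vertex for each irreducible component and an edge for each double point of $F_{\rm red}$. One of these double points is $p$, and all the others lie at infinity.

At a double point $q$, choose local coordinates $(u,v)$ with $H=u^av^b$, where $a,b\ge1$, and write
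\[
dx\wedge dy=\varphi(u,v)\,\frac{du\wedge dv}{uv},\qquad
\varphi=\sum\varphi_{jk}u^jv^k .
\]
The function $\varphi$ is meromorphic, with poles only along $uv=0$.

\begin{de}
The \emph{residue} at $q$ is the coefficient $r_q:=\varphi_{ab}$. Given positive real numbers $s_1,s_2$, the \emph{monomial valuation} $\nu$ at $q$ with these weights assigns to a series the minimum of $s_1j+s_2k$ over its monomials $u^jv^k$. Its \emph{log discrepancy} is $A(\nu):=\nu(\varphi)$.
\end{de}

For $q\neq p$, these are valuations centred at infinity; see \cite{FJ}, where $A$ is called thinness.

Set $d_q:=\gcd(a,b)$. Near $q$, the curve $C_h$ consists of the $d_q$ annuli $u^{a/d_q}v^{b/d_q}=t$, where $t^{d_q}=h$. Let $\gamma_{q,t}\subset L_h$ be the core of such an annulus, parametrized by
$(u_0e^{ib\theta/d_q},v_0e^{-ia\theta/d_q})$. Since $\omega=\varphi\,du/(bhu)$, termwise integration gives
\begin{equation}\label{localperiod}
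\int_{\gamma_{q,t}}\omega=\frac{2\pi i}{d_q}\sum_{k}\varphi_{ka/d_q,\,kb/d_q}\;t^{k-d_q}.
\end{equation}
This is a convergent Puiseux series in $h$. Its constant term is $2\pi i\,r_q/d_q$, whichever root $t$ is chosen.

Let $U\subset\C\setminus\{0\}$ be the complement of a finite set, chosen so that the $C_h$ form a smooth projective family over $U$ and the $L_h$ form a locally trivial fibration. Take a small base point $h$. The group $\pi_1(U,h)$ acts compatibly on $H_1(L_h,\Q)$ and $H_1(C_h,\Q)$, and it preserves the intersection form $\langle\ ,\ \rangle$. Let $\mu$ be the monodromy around $0$. We use two standard facts.

\begin{itemize}
\item[(1)] The representation of $\pi_1(U,h)$ on $H_1(C_h,\Q)$ is semisimple \cite[4.2.6]{Del}.
\item[(2)] If $N$ is a common multiple of the multiplicities of $F$, then $\mu^N$ is induced by a product of Dehn twists, all in the same direction, about the curves $\gamma_{q,t}$ (see \cite{AC,Cle}). With a suitable sign convention for the intersection form, there are positive integers $w_q$ such that
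\[
\mu^N\delta=\delta+\sum_{q,t}w_q\langle\delta,\gamma_{q,t}\rangle\gamma_{q,t},
\qquad \delta\in H_1(L_h,\Q).
\]
\end{itemize}

The formula in (2) is valid on the punctured curve $L_h$. Indeed, the punctures tend to smooth points of $F_{\rm red}$ at which, in local coordinates, $H=u^a$ and the punctures lie on $v=0$. The $N$-th power of the monodromy is the identity there.

\subsection{A necessary condition for non-triviality}

The following result turns isochronicity into a linear relation among local periods.

\begin{prop}\label{relation}
Assume that $p$ is isochronous and that its vanishing cycle $\gamma$ is not trivial. Suppose that, on $H_1(L_h,\Q)$,
\[
\mu^N\delta=\delta+\sum_{j=1}^r w_j\langle\delta,\gamma_j\rangle\gamma_j ,
\]
where $N\geq 1$, $\gamma_1=\gamma$ and all the $w_j$ are positive. Then there is a class $\delta$ with $\langle\delta,\gamma\rangle\neq0$ such that, identically in $h$,
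\begin{equation}\label{balance}
\sum_{j=1}^r w_j\langle\delta,\gamma_j\rangle\int_{\gamma_j}\omega=0 .
\end{equation}
\end{prop}

\begin{proof}
We first work in $V:=H_1(C_h,\Q)$. Let $M$ be the span of the monodromy orbit of $\gamma$. By (1), there is an invariant subspace $M'$ with $V=M\oplus M'$. The operator $n:=\mu^N-1$ preserves both summands and satisfies
\begin{equation}\label{positive}
\langle\delta,n\delta\rangle=\sum_j w_j\langle\delta,\gamma_j\rangle^2 .
\end{equation}
Thus the kernel of $n$ is the orthogonal of the span of the $\gamma_j$. The intersection form on $V$ is non-degenerate, so a count of dimensions shows that the image of $n$ is that span. In particular, $\gamma\in n(V)$.

Suppose that the whole orbit of $\gamma$ is orthogonal to $\gamma$. Then $M$ is isotropic, by invariance of the form. Equality \eqref{positive} gives $n(M)=0$, whence $\gamma\in n(M')\subset M'$. This forces $\gamma=0$ in $V$, contrary to our assumption.

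So some class $\delta\in H_1(L_h,\Q)$ in the orbit of $\gamma$ satisfies $\langle\delta,\gamma\rangle\ne0$. The integrals of $\omega$ over $\delta$ and over $\mu^N\delta$ are both analytic continuations of the constant function $T$. Their difference is therefore zero, and this is \eqref{balance}.
\end{proof}

\begin{theo}\label{necessary}
Let $p$ be an isochronous Morse point of $H$ which is the only critical point on $L_0$. If its vanishing cycle is not trivial, then:
\begin{itemize}
\item[(a)] The level $L_0$ is not regular at infinity.
\item[(b)] Some double point $q$ of $F_{\rm red}$ at infinity belongs to a cycle of the dual graph and has $r_q\neq0$. Every monomial valuation $\nu$ at $q$ satisfies $\nu(H)>0$ and $A(\nu)\le\nu(H)$.
\end{itemize}
\end{theo}

\begin{proof}
If $L_0$ is regular at infinity, the Picard--Lefschetz formula allows us to apply Proposition \ref{relation} with $N=r=1$. Then \eqref{balance} gives $T=0$, which contradicts Proposition \ref{criterion}. This proves (a).

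For (b), apply Proposition \ref{relation} to the formula in (2), and set $\Gamma_q:=\sum_t\gamma_{q,t}$. Taking constant terms in \eqref{balance} and using \eqref{localperiod}, we get
\[
\sum_q\frac{w_q\,r_q}{d_q}\,\langle\delta,\Gamma_q\rangle=0 .
\]
The summand corresponding to $p$ is non-zero. Hence there is a double point $q\neq p$ such that $r_q\ne0$ and $\Gamma_q\neq0$ in $H_1(C_h,\Q)$.

If the edge $q$ belonged to no cycle, its removal would split a connected component of the dual graph in two. Then $\pm\Gamma_q$ would be the boundary of the part of $C_h$ lying near one of the two pieces, a contradiction. Finally, $\varphi$ contains the monomial $u^av^b$, so $A(\nu)\le s_1a+s_2b=\nu(H)$, and this last number is positive.
\end{proof}

\begin{rem}
Part (a) extends Theorem \ref{gavrilov}. Only the level $L_0$ has to be regular at infinity, and the critical points on the other levels may be arbitrary, even non-isolated.
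\end{rem}

\section{Isochronous points with non-trivial vanishing cycle}\label{s4}

We begin by defining the Hamiltonians. For the real example, set
\[
\beta:=6x^2+18x+9,\qquad s:=(1+x)(2x^2+8x+9)\,y,
\]
\begin{equation}\label{real}
G:=(1+\beta s)^2+8x^2(1+x)^2s^2 .
\end{equation}
For the complex examples, let $m$ be an odd positive integer and set
\[
e:=1+2x-2x^2,\qquad w:=1+(1+x)\,e\,y,
\]
\begin{equation}\label{complex}
G_m:=x(1+x)\,w+(ew)^{m+1}.
\end{equation}
All these polynomials have integer coefficients, and $G$ has degree $12$.

\begin{theo}\label{main}
Conjecture \ref{conjecture} is false. More precisely:
\begin{itemize}
\item[(a)] The real Hamiltonian $G$ has a non-degenerate isochronous centre at $(0,-1/81)$, with period $\pi/(18\sqrt2)$. This point is the only critical point of $G$ on the complex curve $G=0$. The general level has genus one, and the vanishing cycle is not trivial.
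\item[(b)] For every odd $m\ge1$, the point $(0,-1)$ is an isochronous Morse point of $G_m$, and it is the only critical point on the complex curve $G_m=0$. The general level has genus $m$, and the vanishing cycle is not trivial.
\end{itemize}
\end{theo}

\begin{proof}
In both cases we use the coordinate $\tau:=x/(1+x)$, which satisfies
\begin{equation}\label{tau}
1+x=(1-\tau)^{-1},\qquad dx=(1+x)^2\,d\tau .
\end{equation}

\emph{We first prove} (a). The curve $G=0$ is the union of the two curves
\[
1+\bigl(\beta\pm i\sqrt8\,x(1+x)\bigr)s=0 .
\]
Each has an equation of the form $1+c(x)y=0$, and so it is reduced and smooth. At a common point we have $1+\beta s=0$ and $x(1+x)s=0$. The first equality gives $s\ne0$, and hence $x\neq-1$. The second then gives $x=0$, so $y=-1/81$. Therefore $p=(0,-1/81)$ is the only critical point on $G=0$.

Next we study the period. Set
\[
Q_\pm:=9\pm10\tau+3\tau^2,\qquad D:=Q_+Q_-=81-46\tau^2+9\tau^4 .
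\]
Expanding the products, one verifies the two identities
\begin{align}
D&=(9-3\tau^2)^2+8\tau^2,\label{id1}\\
(1-\tau)^3Q_+&=(9-\tau^4)+(-17\tau+12\tau^3-3\tau^5).\label{id2}
\end{align}
We also have $\beta=(1+x)^2(9-3\tau^2)$ and $2x^2+8x+9=(1+x)^2Q_-$. Put
\[
\sigma:=(1+x)^2s=(1+x)^5Q_-\,y,\qquad Y:=D\sigma+9-3\tau^2 .
\]
Using \eqref{id1}, Equality \eqref{real} becomes
\begin{equation}\label{model}
G=1+2(9-3\tau^2)\sigma+D\sigma^2=\frac{Y^2+8\tau^2}{D}.
\end{equation}
The map $(x,y)\mapsto(\tau,Y)$ is birational. It is a local isomorphism at $p$, and it sends $p$ to $(0,0)$.

Take the branch of $\sqrt D$ with value $9$ at $\tau=0$. Then
\[
X:=\tau/\sqrt D,\qquad Z:=Y/\sqrt D
\]
are real analytic coordinates centred at $p$, and $G=Z^2+8X^2$. Thus $p$ is a non-degenerate centre. Differentiation gives
\[
dX=\frac{9(9-\tau^4)}{D^{3/2}}\,d\tau,\qquad
\frac{\partial Z}{\partial y}=(1+x)^5Q_-\sqrt D .
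\]
From these equalities, \eqref{tau} and \eqref{id2}, we obtain
\[
dx\wedge dy=\frac{(1-\tau)^3Q_+}{D^{3/2}}\,d\tau\wedge dZ
=\frac19\left(1+\frac{-17\tau+12\tau^3-3\tau^5}{9-\tau^4}\right)dX\wedge dZ .
\]
Since $X$ is an odd function of $\tau$, the fraction inside the parentheses is an odd function of $X$.

Now put $u:=Z+i\sqrt8X$ and $v:=Z-i\sqrt8X$. Then $G=uv$ and $du\wedge dv=2i\sqrt8\,dX\wedge dZ$. Proposition \ref{criterion} shows that $p$ is isochronous, with
\[
T=\frac{2\pi i}{18i\sqrt8}=\frac{\pi}{18\sqrt2}.
\]

It remains to locate the vanishing cycle. By \eqref{model}, for general $h$ the level $G=h$ is birational to the curve
\[
Y^2=9h\tau^4-(46h+8)\tau^2+81h .
\]
For small $h>0$, the right-hand side has four distinct real roots $\pm\tau_0,\pm\tau_1$, with $0<\tau_0<\tau_1$. They satisfy $\tau_0^2\sim81h/8$ and $\tau_1^2\sim8/(9h)$ as $h\to0$. Hence $C_h$ has genus one. The cycle $\gamma(h)$ is the small real oval around $p$, that is, the full preimage of $[-\tau_0,\tau_0]$. The preimage of $[\tau_0,\tau_1]$ is a closed curve that meets $\gamma(h)$ transversally at the single point $(\tau_0,0)$. So $\gamma(h)$ is not trivial.

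\emph{We now prove} (b). Write $G_m=wR$, where $R:=x(1+x)+e^{m+1}w^m$. On the lines $(1+x)e=0$ we have $w=1$. Moreover, $R=3^{m+1}$ on $x=-1$, and $R=x(1+x)\neq0$ on $e=0$. Thus the curve $G_m=0$ lies in the open set $(1+x)e\ne0$, on which $(x,w)$ are coordinates.

In that open set, the curves $w=0$ and $R=0$ meet only at $x=w=0$, which is the point $p=(0,-1)$. They are smooth and transversal there, since $\partial R/\partial x=1$ at $p$ in these coordinates. At the other points of $R=0$ we have $w\ne0$, and so $\partial R/\partial w\neq0$. Therefore $p$ is a Morse point, and it is the only critical point on $G_m=0$.

Since $e=(1+x)^2(1-3\tau^2)$, the functions
\[
X:=\frac{x(1+x)}{e}=\frac{\tau}{1-3\tau^2},\qquad z:=ew
\]
satisfy $G_m=z(X+z^m)$, and they are local coordinates centred at $p$. We have
\[
dX=\frac{1+3\tau^2}{(1-3\tau^2)^2}\,d\tau,\qquad
\frac{\partial z}{\partial y}=(1+x)e^2 .
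\]
It follows that
\[
dx\wedge dy=\frac{(1-\tau)^3}{(1-3\tau^2)^2}\,d\tau\wedge dz
=\left(1-\frac{3\tau+\tau^3}{1+3\tau^2}\right)dX\wedge dz .
\]
Put $u:=X+z^m$ and $v:=z$. Then $G_m=uv$ and $du\wedge dv=dX\wedge dz$. Because $m$ is odd, $X=u-v^m$ is an odd function of $(u,v)$, and hence so is $\tau$. By Proposition \ref{criterion}, $p$ is isochronous.

Finally, the map $(x,y)\mapsto(\tau,z)$ is birational. With $r:=h-z^{m+1}$, the equation $G_m=h$ becomes $3r\tau^2+z\tau-r=0$. Setting $Y:=6r\tau+z$, we see that the general level is birational to
\[
Y^2=z^2+12r^2=(z+i\sqrt{12}\,r)(z-i\sqrt{12}\,r).
\]
For $h=0$, the two factors are $z(1\mp i\sqrt{12}\,z^m)$, and each has $m+1$ simple roots. So each still has $m+1$ simple roots for small $h$. A common root would give $z=r=0$, which is impossible if $h\ne0$. Hence $C_h$ is a double cover of the $z$-line with $2m+2$ branch points, and its genus is $m$.

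Exactly two of the branch points are $O(|h|)$, and the other $2m$ stay away from $0$. The cycle $\gamma(h)$ projects bijectively onto the circle $|z|=|h|^{1/2}$, which separates these two groups. Join a branch point of each group by a simple arc that avoids the remaining branch points and crosses the circle once, transversally. The preimage of this arc is a closed curve that meets $\gamma(h)$ transversally at exactly one point. So $\gamma(h)$ is not trivial.
\end{proof}

\begin{rem}
The cycle required by Theorem \ref{necessary}(b) can be seen directly. In the coordinates $(x,w)$, the two components of $G_m=0$ meet at $(0,0)$ and also at $(-1,0)$. The second point does not belong to the original affine plane, because $y=(w-1)/((1+x)e)$ has a pole along $x=-1$. The valuations centred at that point are therefore centred at infinity. They supply a second connection between the two components without adding an affine critical point.
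\end{rem}

\begin{rem}
On the elliptic levels of $G$, the time form is
\[
\omega=\frac{(1-\tau)^3}{2Q_-}\,\frac{d\tau}{Y}.
\]
It has four poles over the roots of $Q_-$ and two over $\tau=\infty$, all of them simple. So Conjecture \ref{conjecture} remains false if one only adds the requirement that every pole of $\omega$ has non-zero residue. A hypothesis of this kind is considered in \cite{Dong}; we have not compared it in detail with our example.
\end{rem}

\begin{rem}
The Hamiltonians relevant to the plane Jacobian conjecture have the form $f^2+g^2$, where $(f,g)$ has constant non-zero Jacobian. The expression \eqref{real} is a sum of two squares, but the Jacobian of that pair vanishes on $x=-1$. Our results do not decide Conjecture \ref{conjecture} for Hamiltonians arising from such pairs.
\end{rem}

\end{document}
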